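\documentclass[onecolumn,amsmath,amssymb,aps,pre]{revtex4-1}

\begin{document}

\title{Active particle under resetting with memory: position distribution up to the light cone and annealed large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A run-and-tumble particle that resets to randomly chosen states of its own past spreads logarithmically in time. Its position distribution is known in Fourier space, and to exponential accuracy at distances of order $\ln t$. Here we obtain this distribution exactly in real space. We then prove that one explicit formula gives it at late times with vanishing relative error, uniformly from the origin to the light cone. The tail turns out not to be stationary. It exceeds the steady state of ordinary resetting by a factor that grows up to $e^{2\sqrt{rt}}$, where $r$ is the resetting rate, and it undergoes a dynamical transition at a critical velocity. The transition front has the anomalous width $t^{2/3}(\ln t)^{1/3}$, and we compute its scaling function. Finally, we prove the annealed large deviation principle conjectured by Boci and Mailler, in continuous time and in any dimension. It holds for every distribution of resetting intervals with an exponential moment and for a broad class of memory kernels.
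\end{abstract}

\maketitle

\section{Introduction}

Imagine a particle that moves on a line and occasionally jumps back to a place where it has already been. In the model of Ref.~\cite{BS}, introduced to describe the ranging of capuchin monkeys, the jumps occur at rate $r$ and the destination is the position occupied at a uniformly chosen earlier instant. Familiar places are thus reinforced, and the variance of the position grows only as $\ln t$. The model has since been studied with other memory kernels and resetting intervals~\cite{BEM,MU,BM,BMsteep}, with a space-dependent diffusivity~\cite{sluggish}, and for quantum systems~\cite{Q1,Q2}.

Boyer and Majumdar~\cite{active} considered an active version. Between resets, the particle has a velocity $\pm v_0$ whose sign flips at rate $\gamma$. A reset restores both the position and the velocity of the chosen instant. They computed the Fourier transform of the position distribution $p_r(x,t)$ and extracted from it a large deviation form on the scale $x\sim\ln t$. They did not invert the transform. The large deviation form also leaves open the prefactor of $p_r(x,t)$, as well as its behavior for $\ln t\ll|x|<v_0t$, which is almost all of the support.

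A related question concerns general protocols. Boci and Mailler~\cite{BM} proved a \emph{quenched} large deviation principle, in which the resetting times are held fixed. They conjectured that it also holds in the \emph{annealed} sense, after averaging over these times, at least when the intervals between resets have light enough tails. The calculation of Ref.~\cite{active} supports this for exponential intervals and uniform memory. To our knowledge the general case has remained open.

In this paper we settle both questions. Section~\ref{sec:summary} recalls what is known and states our results. Section~\ref{sec:exact} gives the exact inversion. The uniform late-time formula is proved in Section~\ref{sec:uniform}, and its regimes are worked out in Section~\ref{sec:regimes}. Section~\ref{sec:annealed} proves the annealed principle, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app} contains a local limit theorem needed in Section~\ref{sec:uniform}.

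\section{Known results and summary of the new ones}\label{sec:summary}

We measure time in units of $1/r$ and length in units of $v_0/r$. Thus $r=v_0=1$, and $\gamma>0$ is the only parameter. The particle starts at the origin with equally likely velocities. We write $A\simeq B$ if $A/B\to1$, and $A\asymp B$ if $A/B$ stays between two positive constants. The letters $c$ and $C$ denote positive constants that may change from line to line.

Without resetting, the position distribution has two delta peaks of weight $e^{-\gamma t}/2$ at $x=\pm t$, and the density~\cite{Weiss}
\begin{equation}
p_0(x,t)=\frac{\gamma}{2}\,e^{-\gamma t}\left[I_0(\rho)+\frac{\gamma t}{\rho}\,I_1(\rho)\right],\qquad \rho=\gamma\sqrt{t^2-x^2},\qquad |x|<t,
\label{p0}
\end{equation}
where $I_0,I_1$ are modified Bessel functions. Its scaled cumulant generating function is $\Lambda(\theta)=\sqrt{\gamma^2+\theta^2}-\gamma$. The root of $\Lambda(\theta_c)=1$ and the slope at that root will appear repeatedly:
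\begin{equation}
\theta_c=\sqrt{1+2\gamma},\qquad v_c=\Lambda'(\theta_c)=\frac{\theta_c}{1+\gamma}<1 .
\end{equation}
Resetting to the origin only produces the steady state $p_{\rm st}(x)=(\theta_c/2)\,e^{-\theta_c|x|}$~\cite{EM}.

With memory, the Fourier transform of $p_r(x,t)$ is a combination of two functions of the form~\cite{active}
\begin{equation}
f_\lambda(t)=M\left(\frac{\lambda}{1+\lambda},1,-(1+\lambda)t\right),
\label{flambda}
\end{equation}
where $M$ is Kummer's function. The large deviation form of Ref.~\cite{active} reads, in our units,
\begin{equation}
p_r(w\ln t,t)=t^{-\Psi(w)+o(1)},\qquad \Psi(w)=\max_{0\le\theta<\theta_c}\left[\theta|w|-J(\theta)\right],\qquad J=\frac{\Lambda}{1-\Lambda}.
\label{oldLD}
\end{equation}
Since $\Psi(w)\simeq\theta_c|w|$ at large $w$, it was concluded there that for $|x|\gg\ln t$ the distribution is time independent and matches $p_{\rm st}(x)$.

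Our first result is the distribution in real space. For all $t$, it consists of two delta peaks of weight $e^{-(1+\gamma)t}/2$ at $x=\pm t$ and, for $|x|<t$, of the density
\begin{equation}
p_r(x,t)=e^{-t}p_0(x,t)+\frac12\,e^{-(1+\gamma)|x|}\,G_t(|x|)+\int_{|x|}^t e^{-s}\,G_t(s)\,p_0(x,s)\,ds ,
\label{exact}
\end{equation}
where
\begin{equation}
G_t(s)=\frac1\pi\,{\rm Im}\int_0^s\frac{d\tau}{t-\tau}\,\sqrt{\frac{\omega}{s-\tau}}\;I_1\!\left(2\sqrt{\omega\,(s-\tau)}\right),\qquad \omega=\ln\frac{t-\tau}{\tau}+i\pi .
\label{G}
\end{equation}

To state the main result, we associate with each real $\kappa$ the positive numbers $\alpha,\beta$ defined by $\alpha-\beta=\kappa$ and $\alpha\beta=1/t$. We set
\begin{equation}
a=\frac1{\alpha+\beta},\qquad n=\frac{\ln(\alpha/\beta)}{\alpha-\beta}=\frac2\kappa\,{\rm arcsinh}\frac{\kappa\sqrt t}{2},\qquad \Phi_t(\kappa)=\beta t+n,
\label{defs}
\end{equation}
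\begin{equation}
\bar s=-\Phi_t'(\kappa)=\frac{n-1/\alpha}{\kappa},\qquad \sigma^2=\Phi_t''(\kappa)=\frac{2(\bar s-a/\alpha)}{\kappa},
\label{sbar}
\end{equation}
the values at $\kappa=0$ being fixed by continuity. Given $|x|<t$, let $\theta\ge0$ be the unique solution of
\begin{equation}
\Lambda'(\theta)\,\bar s=|x|\qquad{\rm with}\qquad \kappa=1-\Lambda(\theta).
\label{saddle}
\end{equation}
We prove that, as $t\to\infty$ and \emph{uniformly for} $|x|\le t-1$,
\begin{equation}
p_r(x,t)=\chi(\theta)\,\frac{\beta\,a^{a}e^{-a}}{\Gamma(a)}\;\frac{e^{\Phi_t(\kappa)-\theta|x|}}{\sqrt{2\pi V}}\,\left[1+o(1)\right],
\label{main}
\end{equation}
where
\begin{equation}
\chi(\theta)=\frac12\left(1+\frac{\gamma}{\sqrt{\gamma^2+\theta^2}}\right),\qquad V=\Lambda''(\theta)\,\bar s+\Lambda'(\theta)^2\sigma^2 .
\end{equation}
This formula contains four regimes.

{\it (i) The core.} For $|x|=w\ln t$ with $w$ bounded,
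\begin{equation}
p_r(x,t)\simeq\frac{\chi(\theta)\,\kappa^{1/\kappa-1}}{\Gamma(1/\kappa)}\,\frac{t^{-\Psi(w)}}{\sqrt{2\pi J''(\theta)\ln t}},\qquad J'(\theta)=w,\quad \kappa=1-\Lambda(\theta).
\label{core}
\end{equation}
This proves Eq.~(\ref{oldLD}) and supplies its prefactor.

{\it (ii) The inner tail.} For $\ln t\ll|x|\le(1-\varepsilon)v_ct$, with $\varepsilon>0$ fixed,
\begin{equation}
\ln\frac{p_r(x,t)}{p_{\rm st}(x)}=2\sqrt{t\,H\!\left(\frac{|x|}{v_ct}\right)}+O(\ln t),\qquad H(\zeta)=\min_{\eta\in\mathbb R}\left[\zeta\eta+\frac{\eta}{e^\eta-1}\right].
\label{inner}
\end{equation}
The function $H$ is symmetric about its maximum $H(1/2)=1$, and $H(\zeta)\simeq\zeta\ln(1/\zeta)$ as $\zeta\to0$. The matching with $p_{\rm st}$ therefore holds at leading exponential order, but the ratio $p_r/p_{\rm st}$ diverges faster than any power of $t$ throughout this region.

{\it (iii) The front.} Let $\Delta=\gamma^2/[(1+\gamma)(1+2\gamma)]$. For $|x|=v_c(t+wD_t)$, with $w$ real and fixed and $D_t=(\Delta^2t^2\ln t/3)^{1/3}$,
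\begin{equation}
\ln\frac{p_r(x,t)}{p_{\rm st}(x)}=\left(\frac{\Delta\,t\ln^2t}{9}\right)^{1/3}\left[\mathcal F(w)+o(1)\right],\qquad \mathcal F(w)=\min_{y>0}\left[\frac{y^2}{2}-wy+\frac1y\right].
\label{front}
\end{equation}

{\it (iv) The outer tail.} For $|x|=vt$ with $v_c<v<1$ fixed,
\begin{equation}
p_r(x,t)\simeq\frac{(kt)^{1/k}}{\Gamma(1+1/k)}\,e^{-t}p_0(x,t),\qquad k=\frac{\gamma}{\sqrt{1-v^2}}-\gamma-1>0.
\label{outer}
\end{equation}
Here $p_r$ is exponentially smaller than $p_{\rm st}$, so the matching fails altogether.

A transition of this kind at a critical velocity is well known for resetting to a fixed point~\cite{MSS,SBS} (see Ref.~\cite{BGS} for sharp estimates). In that case the inner region is stationary and the front has width $\sqrt t$. Equations~(\ref{inner}) and (\ref{front}) show that memory changes both properties.

Our last result concerns the general model of Refs.~\cite{MU,BM} in continuous time. The intervals between resets are independent copies of a random variable $L>0$. A reset at time $t$ selects $t'<t$ with density $\mu(t')/W(t)$, where $W(t)=\int_0^t\mu$. Between resets, the position follows a process $z(s)\in\mathbb R^d$. This is a time-homogeneous Markov process, or a component of one whose full state is reset. We assume the following.
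\begin{itemize}
\item[(a)] $\xi_c=\sup\{\xi:\langle e^{\xi L}\rangle<\infty\}$ is positive (possibly infinite).
\item[(b)] $\mu$ is positive and locally integrable on $[0,\infty)$, $W(\infty)=\infty$, and $\mu(t+u)/\mu(t)\to1$ as $t\to\infty$ for every $u$.
\item[(c)] For every $\theta\in\mathbb R^d$, $\langle e^{\theta\cdot z(s)}\rangle$ is bounded on bounded time intervals and $s^{-1}\ln\langle e^{\theta\cdot z(s)}\rangle\to\Lambda(\theta)$, where $\Lambda$ is finite and differentiable.
\end{itemize}
Then $x(t)/\ln W(t)$ obeys the annealed large deviation principle with speed $\ln W(t)$ and rate function
\begin{equation}
\Psi(w)=\sup_{\theta}\left[\theta\cdot w-g(\Lambda(\theta))\right],\qquad g(\xi)=\frac{\langle e^{\xi L}-1-\xi L\rangle}{\xi\,\langle L\rangle},\quad g(0)=0 .
\label{Psi}
\end{equation}
That is, for every open set $O$ and every closed set $F$,
\begin{equation}
\liminf_{t\to\infty}\frac{\ln{\rm Prob}[x(t)/\ln W(t)\in O]}{\ln W(t)}\ge-\inf_O\Psi,\qquad
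\limsup_{t\to\infty}\frac{\ln{\rm Prob}[x(t)/\ln W(t)\in F]}{\ln W(t)}\le-\inf_F\Psi .
\label{LDP}
\end{equation}
Equation~(\ref{Psi}) is the quenched rate function of Ref.~\cite{BM}, with the speed normalized as $\ln W$. The upper bound in Eq.~(\ref{LDP}) is the part that was left open there. Assumption (b) covers all the kernels of Ref.~\cite{BM}, regularized near $t=0$. It also allows $\ln W(t)\propto t^\delta$ for every $0<\delta<1$, instead of $\delta\le1/2$. Moreover, we need no steepness condition on $g$.

\section{The exact position distribution in real space}\label{sec:exact}

We start from a representation due to Mailler and Uribe Bravo~\cite{MU}. Follow the trajectory backward from time $t$, and at each reset jump to the instant that was selected. This yields a chain of pieces of free motion, the \emph{ancestral line}, of total duration $S(t)\le t$. By the Markov property, the pieces join into one free trajectory. Hence $x(t)$ has the law of $z(S(t))$, where the free process $z$ is independent of the resetting times and of the selected instants.

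The effective time $S(t)$ is itself the position of a particle of unit velocity under resetting with memory, and $\langle e^{-\lambda S(t)}\rangle=f_\lambda(t)$~\cite{Q2}. Its typical fluctuations are Gaussian~\cite{MU,Q2}, but we need its law on the whole interval $[0,t]$. Writing this law as $e^{-s}\,\Pi_t(ds)$, we have
\begin{equation}
Z_t(\kappa)\equiv\int e^{-\kappa s}\,\Pi_t(ds)=M\left(1-\frac1\kappa,1,-\kappa t\right)=e^{-\kappa t}\,M\left(\frac1\kappa,1,\kappa t\right).
\label{Z}
\end{equation}

For the moment let $\alpha,\beta>0$ be arbitrary. The identity $\int_0^\infty e^{-\beta t}M(m,1,kt)\,dt=\beta^{m-1}(\beta-k)^{-m}$, valid for $\beta>\max(k,0)$~\cite{DLMF}, gives
\begin{equation}
\int_0^\infty e^{-\beta t}Z_t(\alpha-\beta)\,dt=\frac{e^{n(\alpha,\beta)}}{\alpha},
\label{double}
\end{equation}
where
\begin{equation}
n(\alpha,\beta)=\frac{\ln(\alpha/\beta)}{\alpha-\beta}=\int_0^\infty\frac{dy}{(\alpha+y)(\beta+y)}=\int_0^\infty\!\!\int_0^\infty e^{-\alpha s-\beta u}\,\frac{ds\,du}{s+u}.
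\label{n}
\end{equation}
In Eq.~(\ref{double}), $\alpha$ is conjugate to $s$ and $\beta$ is conjugate to the discarded time $u=t-s$. The key observation is that $e^n$ is the Laplace transform of the positive measure $\mathcal C=\sum_{j\ge0}\nu^{*j}/j!$, where $\nu=ds\,du/(s+u)$ and $*$ denotes convolution. This measure has a unit mass at the origin and a density $\mathcal C(s,u)$. The factor $1/\alpha$ integrates it over $s$, so that
\begin{equation}
\Pi_t(ds)=\left[\delta(s-t)+G_t(s)\right]ds,\qquad G_t(s)=\int_0^s\mathcal C(s',t-s)\,ds' .
\label{Pi}
\end{equation}
Averaging the free distribution, including its delta peaks, over $e^{-s}\Pi_t(ds)$ gives Eq.~(\ref{exact}).

This structure also provides a useful bound. From Eq.~(\ref{n}) we have $-(\partial_\alpha+\partial_\beta)e^n=e^n/(\alpha\beta)$. In real space this reads $(s+u)\,\mathcal C(s,u)=\mathcal C([0,s]\times[0,u])$, and the right hand side is at most $e^{\alpha s+\beta u+n}$. Inserting this in Eq.~(\ref{Pi}), we find that $G_t$ is continuous on $[0,t)$ and that
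\begin{equation}
e^{-\kappa s}\,G_t(s)\le e^{\Phi_t(\kappa)}\,\ln\frac{t}{t-s}\qquad\text{for all real }\kappa .
\label{Gbound}
\end{equation}

It remains to derive Eq.~(\ref{G}). For $\kappa>1$, Euler's integral for Kummer's function~\cite{DLMF} gives
\begin{equation}
Z_t(\kappa)=\frac{\sin(\pi/\kappa)}{\pi}\int_0^t\frac{d\tau}{t-\tau}\,e^{-\kappa\tau}\left(\frac{t-\tau}{\tau}\right)^{1/\kappa}=\frac1\pi\int_0^t\frac{d\tau}{t-\tau}\,e^{-\kappa\tau}\,{\rm Im}\left(e^{\omega/\kappa}-1\right).
\end{equation}
Fix $t_1<t$. The weight multiplying $e^{-\kappa\tau}$ is a normalized beta density, so the range $\tau>t_1$ contributes at most $e^{-\kappa t_1}$. A signed measure on the half-line whose Laplace transform is $O(e^{-\kappa t_1})$ as $\kappa\to\infty$ vanishes on $[0,t_1)$. This range therefore does not affect $G_t(s)$ for $s<t_1$.

For $\tau<t_1$ we use the fact that $e^{\omega/\kappa}-1$ is the Laplace transform of
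\[
\sum_{j\ge1}\frac{\omega^js^{j-1}}{j!\,(j-1)!}=\sqrt{\frac{\omega}{s}}\,I_1(2\sqrt{\omega s}).
\]
We may invert under the integral sign, because $e^{|\omega|/\kappa}$ is integrable on $(0,t_1)$. Since $t_1$ is arbitrary, Eq.~(\ref{G}) follows.

\section{Uniform form at late times}\label{sec:uniform}

Equation~(\ref{main}) is a saddle point approximation in the spirit of Daniels~\cite{Daniels}, and we prove it by exponential tilting. The difficulty is to control it uniformly when $\kappa$ passes through zero, where the parameter of Kummer's function diverges. By symmetry we take $x\ge0$.

Since $-(\partial_\alpha+\partial_\beta)n=1/(\alpha\beta)$, the definition (\ref{defs}) is equivalent to
\begin{equation}
\Phi_t(\kappa)=\min_{\beta}\left[\beta t+n(\beta+\kappa,\beta)\right].
\label{Phimin}
\end{equation}
Let $\Sigma$ be the Hessian matrix of $n$, which is positive definite by Eq.~(\ref{n}). The sum of its entries is $t^2/a$. Differentiating Eq.~(\ref{Phimin}) gives
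\begin{equation}
\bar s=-\partial_\alpha n>0,\qquad \bar u\equiv t-\bar s=-\partial_\beta n=\frac{1/\beta-n}{\kappa}>0,\qquad \sigma^2=\frac{\det\Sigma}{t^2/a}>0.
\label{moments}
\end{equation}
The left hand side of Eq.~(\ref{saddle}) has derivative $V>0$ with respect to $\theta$, and it increases from $0$ to $t$. Hence $\theta$ is well defined, and it minimizes $\Phi_t(1-\Lambda(\theta))-\theta x$.

We introduce the tilted probability measure and the tilted free density
\begin{equation}
\mathcal P(ds)=\frac{e^{-\kappa s}\,\Pi_t(ds)}{Z_t(\kappa)},\qquad q(s)=e^{\theta x-\Lambda(\theta)s}\,p_0(x,s),
\end{equation}
with $q(s)=0$ for $s\le x$. Setting $\theta=\gamma\sinh\phi$, Eq.~(\ref{exact}) becomes
\begin{equation}
e^{\theta x}p_r(x,t)=Z_t(\kappa)\int q\,d\mathcal P+R,\qquad R=\frac12\,e^{-(\kappa+\gamma e^{-\phi})x}\,G_t(x).
\end{equation}
It therefore suffices to prove that
\begin{equation}
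Z_t(\kappa)\simeq\widetilde Z\equiv\frac{\beta\,a^ae^{-a}}{\Gamma(a)}\,e^{\Phi_t(\kappa)},\qquad \int q\,d\mathcal P\simeq\frac{\chi}{\sqrt{2\pi V}},\qquad R=o\left(\widetilde Z/\sqrt V\right).
\label{three}
\end{equation}
Uniformity means that these relations hold along every sequence $(x,t)$ with $t\to\infty$ and $x\le t-1$. By passing to a subsequence, we may assume that $\kappa$ has a limit in $[-\infty,1]$. After some preliminary estimates, we treat a positive, a negative and a vanishing limit in turn.

\subsection{Preliminary estimates}

We have $\Lambda'=\tanh\phi=x/\bar s$ and $\Lambda''=1/(\gamma\cosh^3\phi)$. Let $b^2=\Lambda''\bar s$, so that $V=b^2+\Lambda'^2\sigma^2$. With $\tanh\psi=x/s$ and $\rho=\gamma\sqrt{s^2-x^2}=\gamma s/\cosh\psi$, Eq.~(\ref{p0}) gives
\begin{equation}
q(s)=\frac\gamma2\,e^{-E(s)}\,e^{-\rho}\left[I_0(\rho)+\cosh\psi\,I_1(\rho)\right],\qquad E(s)=\gamma(s\cosh\phi-x\sinh\phi)-\rho=\rho\left[\cosh(\psi-\phi)-1\right].
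\end{equation}
The function $E$ is convex, with $E''(s)=\gamma x^2(s^2-x^2)^{-3/2}$. At $s=\bar s$ one has $E=E'=0$ and $E''=\Lambda'^2/b^2$. In all cases below, $\bar\rho=\gamma\bar s/\cosh\phi\to\infty$. Using $e^{-\rho}I_{0,1}(\rho)\simeq(2\pi\rho)^{-1/2}$, we obtain
\begin{equation}
q(s)\simeq\frac{\chi}{\sqrt{2\pi}\,b}\,\exp\left[-\frac{\Lambda'^2(s-\bar s)^2}{2b^2}\,(1+o(1))\right]\qquad{\rm for}\quad|s-\bar s|=o(\bar s-x).
\label{qlocal}
\end{equation}
We also have the global bounds
\begin{equation}
q(s)\le C(1+s)\,e^{-E(s)}\quad\text{always},\qquad q(s)\le\frac{C\,e^{-E(s)/2}}{\sqrt{1+s}}\quad\text{for bounded }\phi .
\label{qglobal}
\end{equation}
The first follows from $I_0(\rho)\le e^\rho$ and $I_1(\rho)\le\rho\,e^\rho$. For the second, if $|\psi-\phi|\le1$ then $\rho\asymp s$, and we use $e^{-\rho}I_{0,1}(\rho)\le C/\sqrt{1+\rho}$. Otherwise $E(s)\ge cs$, and the first bound suffices.

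Finally, suppose that $|\kappa|$ is bounded away from zero. Then $\max(\alpha,\beta)$ and $1/a$ both equal $|\kappa|[1+O(1/t)]$, and
\begin{equation}
\Phi_t(\kappa)=t\max(-\kappa,0)+\frac{1+\ln(\kappa^2t)}{|\kappa|}+O(1/t).
\label{Phifar}
\end{equation}
Moreover, $M(m,1,-y)\simeq y^{-m}/\Gamma(1-m)$ as $y\to\infty$, uniformly for $m$ in compact subsets of $(-\infty,1)$~\cite{DLMF}. Applying this to the two forms in Eq.~(\ref{Z}) and comparing with Eq.~(\ref{Phifar}), we find
\begin{equation}
Z_t(\kappa)\simeq\widetilde Z\simeq\begin{cases}(\kappa t)^{1/\kappa-1}/\Gamma(1/\kappa)&{\rm for}\quad c\le\kappa\le C,\\[1mm] e^{|\kappa|t}\,(|\kappa|t)^{1/|\kappa|}/\Gamma(1+1/|\kappa|)&{\rm for}\quad\kappa\le-c.\end{cases}
\label{Zfar}
\end{equation}
This proves the first relation in Eq.~(\ref{three}) unless $\kappa\to0$.

\subsection{Positive limit of $\kappa$}

Here $\phi$ is bounded, $\bar s=\kappa^{-2}\ln t+O(1)$ and $\sigma^2=2\kappa^{-3}\ln t+O(1)$. Thus $b\asymp\sigma\asymp\sqrt{\ln t}$. By Eq.~(\ref{Zfar}), for every real $y$,
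\begin{equation}
\int e^{y(s-\bar s)/\sigma}\,\mathcal P(ds)=e^{-y\bar s/\sigma}\,\frac{Z_t(\kappa-y/\sigma)}{Z_t(\kappa)}\to e^{y^2/2}.
\end{equation}
Hence $(s-\bar s)/\sigma$ converges in law under $\mathcal P$ to a standard Gaussian. Taking $y=-1$ also gives $\mathcal P(s<\bar s/2)\le Ce^{-\bar s/2\sigma}=o(1/b)$.

By Eq.~(\ref{qglobal}), $q$ is bounded everywhere and $b\,q$ is bounded for $s\ge\bar s/2$. We can therefore average Eq.~(\ref{qlocal}) over the limiting Gaussian, which yields $\int q\,d\mathcal P\simeq\chi/\sqrt{2\pi V}$.

To bound $R$, we apply Eq.~(\ref{Gbound}) with $\kappa'=\kappa+\gamma e^{-\phi}$ in place of $\kappa$. Since $x=O(\ln t)$, this gives $R=O(t^{1/\kappa'-1}\ln t)$, which is smaller than $\widetilde Z/\sqrt V$ by a power of $t$.

\subsection{Negative limit of $\kappa$}

Now $|\kappa|\asymp e^\phi$, which may diverge. Equation~(\ref{moments}) gives $\bar u\le\kappa^{-2}\ln(\beta^2t)$, so $\bar s\simeq t$. The condition $1\le t-x=\bar u+\bar s\,(1-\tanh\phi)$ then forces $|\kappa|=O(\sqrt t)$. It follows that
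\begin{equation}
\bar\rho\asymp\frac{t}{|\kappa|}\ge c\sqrt t,\qquad \bar s-x\asymp\frac{\bar\rho}{|\kappa|},\qquad b\asymp\frac{\bar\rho^{1/2}}{|\kappa|},\qquad \bar u=O\left(\frac{\ln t}{\kappa^2}\right).
\end{equation}
Using $t=a/\alpha+a/\beta$ in Eq.~(\ref{sbar}), we also get $\sigma^2\le2\bar u/|\kappa|=o(b^2)$. Thus $V\simeq b^2$.

By Eq.~(\ref{Zfar}),
\begin{equation}
\int e^{|\kappa|(t-s)/2}\,\mathcal P(ds)=e^{|\kappa|t/2}\,\frac{Z_t(\kappa/2)}{Z_t(\kappa)}\le t^C .
\end{equation}
The range $t-s>\bar\rho^{1/4}/|\kappa|$ therefore has probability at most $t^C\exp(-\bar\rho^{1/4}/2)$. Since $q\le Ct$, its contribution is smaller than any power of $t$. In the remaining range $|s-\bar s|=o(b)$, and Eq.~(\ref{qlocal}) gives $q(s)\simeq\chi/\sqrt{2\pi V}$.

Finally, Eq.~(\ref{Gbound}) gives
\begin{equation}
R\le e^{\Phi_t(\kappa)}\exp\left(-\gamma e^{-\phi}x\right)\ln t .
\label{Rbound}
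\end{equation}
This is negligible, because $e^{-\phi}x\ge c\sqrt t$ while $\widetilde Z/\sqrt V\ge t^{-C}e^{\Phi_t(\kappa)}$.

\subsection{Vanishing limit of $\kappa$}

In this case $\theta\to\theta_c$, $\alpha,\beta\to0$ and $a\to\infty$. At fixed $t$, $\bar s$ decreases with $\kappa$ and $n$ decreases with $|\kappa|$. Comparing with their values at an arbitrarily small fixed $\kappa>0$, we see that $n\gg\ln t$ and $x\asymp\bar s\gg\ln t$.

Furthermore, $\alpha$ and $\beta$ lie in $[1/t,1]$, $n\le\sqrt t$ and $\sigma^2\le\Sigma_{11}\le2n/\alpha^2$. The factor multiplying the exponential in Eq.~(\ref{main}) thus lies between two fixed powers of $t$. By Eq.~(\ref{Rbound}), $R$ is again negligible.

Let $\mathcal N_\ell(s)$ be the Gaussian density with mean $\bar s$ and standard deviation $\ell$. We show in Appendix~\ref{app} that
\begin{equation}
Z_t(\kappa)\simeq\beta\sqrt{\frac{a}{2\pi}}\;e^{\Phi_t(\kappa)},\qquad \|P_1-\mathcal N_\sigma\|_\infty=o(1/\sigma),\qquad \|P_1-\mathcal N_\sigma\|_1=o(1),
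\label{LLT}
\end{equation}
where $\mathcal P(ds)$ is the sum of $P_1(s)\,ds$ and of a positive measure of mass $O(te^{-n})$. The latter is negligible since $n\gg\ln t$. By Stirling's formula, the first relation is $Z_t\simeq\widetilde Z$.

Next let $q_0=(\chi/\Lambda')\,\mathcal N_{b/\Lambda'}$. By convexity, $E(s)\ge c|s-\bar s|/b$ for $|s-\bar s|\ge b$. Together with Eq.~(\ref{qglobal}) and $b^2\asymp\bar s$, this gives $q(s)\le(C/b)\,e^{-c|s-\bar s|/b}$ for all $s$. Equation~(\ref{qlocal}) then implies $\|q-q_0\|_\infty=o(1/b)$ and $\|q-q_0\|_1=o(1)$. We now write
\begin{equation}
\int P_1\,q\,ds=\int\mathcal N_\sigma\,q_0\,ds+\int(P_1-\mathcal N_\sigma)\,q\,ds+\int\mathcal N_\sigma\,(q-q_0)\,ds .
\end{equation}
The first term equals $\chi/\sqrt{2\pi V}$. In each of the other two, we may bound either factor in the supremum norm and the other in the $L^1$ norm. Each is therefore both $o(1/\sigma)$ and $o(1/b)$, and hence $o(1/\sqrt V)$. This completes the proof of Eq.~(\ref{main}).

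\section{From the core to the light cone}\label{sec:regimes}

We now extract the four regimes from Eq.~(\ref{main}), again with $x\ge0$.

\vskip 0.2cm
\noindent{\bf The core.} If $x=w\ln t$ with $w$ bounded, the previous section shows that $\kappa$ stays above a positive constant. Equation~(\ref{saddle}) then reads $J'(\theta)=w+O(1/\ln t)$, and $V\simeq J''(\theta)\ln t$. By Eq.~(\ref{Zfar}),
\[
\widetilde Z\,e^{-\theta x}\simeq\frac{\kappa^{1/\kappa-1}}{\Gamma(1/\kappa)}\;t^{J(\theta)-\theta w}.
\]
Replacing $\theta$ by the root of $J'(\theta)=w$ changes $J(\theta)-\theta w$ by $O(1/\ln^2t)$ only. This gives Eq.~(\ref{core}).

\vskip 0.2cm
\noindent{\bf The inner tail.} Here $\kappa\to0$, since a positive limit implies $x=O(\ln t)$ and a negative one implies $x>v_ct$. Hence
\begin{equation}
\ln p_r(x,t)=\min_{\kappa\le1}\left[\Phi_t(\kappa)-\theta(\kappa)\,x\right]+O(\ln t),
\label{logp}
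\end{equation}
where the inverse of $\kappa=1-\Lambda(\theta)$ is the concave function
\begin{equation}
\theta(\kappa)=\sqrt{(1+\gamma-\kappa)^2-\gamma^2}=\theta_c-\frac{\kappa}{v_c}-\frac{\Delta\kappa^2}{2v_c}+O(\kappa^3).
\label{thetak}
\end{equation}
Set $x=\zeta v_ct$, and first keep only the terms up to order $\kappa$. We use Eq.~(\ref{Phimin}), write $\alpha=\beta e^\eta$, and minimize over $\beta$ before $\eta$. This gives
\begin{equation}
\min_\kappa\left[\Phi_t(\kappa)+\kappa\zeta t\right]=\min_{\eta,\beta}\left[\beta t\left(1+\zeta(e^\eta-1)\right)+\frac{\eta}{\beta(e^\eta-1)}\right]=2\sqrt{tH(\zeta)} .
\end{equation}
The minimizer $\kappa_0$ solves $\bar s=\zeta t$ and also tends to zero.

By the concavity of $\theta(\kappa)$, the neglected terms can only raise the minimum. Evaluating at $\kappa_0$ shows that they raise it by at most $Cx\kappa_0^2$. By Eqs.~(\ref{sbar}) and (\ref{moments}), $\bar s\kappa_0^2\le\eta$ if $\kappa_0>0$, and $\bar u\kappa_0^2\le|\eta|$ if $\kappa_0<0$. Since $|\eta|\le\ln t$ and $x\le\min(\bar s,\bar u/\varepsilon)$, the correction is $O(\ln t)$. This proves Eq.~(\ref{inner}). In particular,
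\begin{equation}
\ln\frac{p_r(x,t)}{p_{\rm st}(x)}\simeq2\sqrt{\frac{x}{v_c}\,\ln\frac tx}\qquad{\rm for}\quad\ln t\ll x\ll t .
\end{equation}

\vskip 0.2cm
\noindent{\bf The front.} Take $\kappa=-k$ with $k=yk_t$, where $y>0$ is of order one and $k_t=[\ln t/(3\Delta t)]^{1/3}$. Note that $D_t=\Delta tk_t=\ln t/(3k_t^2)$. Since $\beta\simeq k$ and $\ln(\beta^2t)\simeq\frac13\ln t$, we have
\begin{equation}
\Phi_t(-k)-kt\simeq\frac{\ln t}{3k},\qquad \bar u\simeq\frac{\ln t}{3k^2},\qquad \frac{\Lambda'}{v_c}=1+\Delta k+O(k^2).
\end{equation}
Equation~(\ref{saddle}) becomes $x/v_c-t=D_t\,[y-y^{-2}+o(1)]$. By monotonicity, for $x=v_c(t+wD_t)$ the exact value of $y$ tends to the positive root of $y-y^{-2}=w$. This root is the minimizer in Eq.~(\ref{front}). Equations~(\ref{logp}) and (\ref{thetak}) then give
\[
\ln\frac{p_r}{p_{\rm st}}=D_tk_t\left[\frac{y^2}{2}-wy+\frac1y+o(1)\right],
\]
which is Eq.~(\ref{front}). The function $\mathcal F$ decreases from $2\sqrt{|w|}$ at large negative $w$ to $-w^2/2$ at large positive $w$. It vanishes at $w=3/4^{2/3}$, where $p_r$ drops below $p_{\rm st}$.

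\vskip 0.2cm
\noindent{\bf The outer tail.} Let $x=vt$ and define $\theta_v$ by $\Lambda'(\theta_v)=v$, so that $\Lambda(\theta_v)-1=k$ as in Eq.~(\ref{outer}). Since $\bar s<t$, we have $\theta\ge\theta_v$ and $\kappa\le-k$. Hence $\bar s=t-O(\ln t)$ and $\theta-\theta_v=O(\ln t/t)$. We may then replace $\theta$ by $\theta_v$ in Eqs.~(\ref{main}) and (\ref{Zfar}), at the cost of a factor $1+o(1)$. On the other hand, Eq.~(\ref{p0}) gives
\[
p_0(x,t)\simeq\frac{\chi(\theta_v)\,e^{\Lambda(\theta_v)t-\theta_vx}}{\sqrt{2\pi\Lambda''(\theta_v)\,t}} .
\]
Dividing the two expressions yields Eq.~(\ref{outer}). Since $e^{-t}p_0$ is the contribution of trajectories without any reset, such trajectories carry only a fraction of order $t^{-1/k}$ of the density, even beyond the front.

\section{Annealed large deviations for general protocols}\label{sec:annealed}

We now prove Eq.~(\ref{LDP}) under assumptions (a)--(c). There is no exact solution to start from, but $x(t)$ still has the law of $z(S(t))$. We first average at fixed resetting times, which gives a product formula of the type used in Refs.~\cite{MU,BM}. The new step is to control the average of this product, and of its inverse, by supermartingales.

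\subsection{A product formula}

Let $T_i=L_1+\dots+L_i$ be the resetting times, $N$ the number of resets up to time $t$, and $A=t-T_N$. Since $\langle L\rangle<\infty$, the variable $A$ is tight. We can thus choose $K_0\ge1$ such that ${\rm Prob}(A\le K_0)\ge1/2$ for all $t$.

For $K_0\le K\le\infty$, let $\mathcal H_K$ be the event that every piece of the ancestral line lasts at most $K$. We write $\langle X;\mathcal H\rangle$ for the average of $X$ times the indicator of $\mathcal H$, and we set $f(u)=e^{\xi u}\,\mathbf 1_{u\le K}$. We claim that
\begin{equation}
\lim_{t\to\infty}\frac{\ln\langle e^{\xi S(t)};\mathcal H_K\rangle}{\ln W(t)}=g_K(\xi)\equiv\frac{1}{\langle L\rangle}\left\langle\int_0^L[f(u)-1]\,du\right\rangle .
\label{claim}
\end{equation}
The claim is for all real $\xi$ if $K<\infty$, and for $\xi<\xi_c$ if $K=\infty$. Note that $g_\infty=g$. In both cases, $f(u)\le Ce^{\xi_0u}$ for some $\xi_0\in(0,\xi_c)$.

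At fixed resetting times, the average in Eq.~(\ref{claim}) has the form $Y_Nf(A)$, with $Y_0=1$. Averaging over the instant selected at the $i$th reset gives $W(T_i)Y_i=\sum_{l<i}Y_l\int_0^{L_{l+1}}\mu(T_l+u)f(u)\,du$. Hence
\begin{equation}
Y_{i+1}=Y_i\,\varrho(T_i,L_{i+1}),\qquad \varrho(\tau,L)=\frac{W(\tau)+\int_0^L\mu(\tau+u)f(u)\,du}{W(\tau+L)} .
\label{product}
\end{equation}
We show below that, for $j=\pm1$, every $\lambda>j\,g_K(\xi)$ and all large $t$,
\begin{equation}
\left\langle Y_N^{\,j}\,e^{\xi_0A}\right\rangle\le C\,W(t)^\lambda .
\label{key}
\end{equation}
The case $j=1$ gives the upper bound in Eq.~(\ref{claim}). The case $j=-1$ gives the lower bound, because the Cauchy--Schwarz inequality yields
\[
\langle Y_Nf(A)\rangle\,\langle Y_N^{-1}\rangle\ge\langle f(A)^{1/2}\rangle^2\ge\tfrac14\,e^{-|\xi|K_0}.
\]

\subsection{Averaging over the resetting times}

Fix $j$ and $\lambda$, and take $\varepsilon>0$ so small that $\xi_1=\xi_0+(|\lambda|+2)\varepsilon<\xi_c$. Assumption (b) says that $\mu(\ln y)$ is slowly varying. By the uniform convergence theorem and Potter's bound~\cite{BGT}, $\mu(\tau+u)/\mu(\tau)\to1$ locally uniformly in $u$, and $\mu(\tau+u)\le2e^{\varepsilon u}\mu(\tau)$ for large $\tau$ and all $u\ge0$. The first property implies $h(\tau)\equiv\mu(\tau)/W(\tau)\to0$. In turn, this gives $W(\tau+u)\le e^{\varepsilon u}W(\tau)$ for large $\tau$.

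Let $B_f=W(\tau)^{-1}\int_0^L\mu(\tau+u)f(u)\,du$, and let $B_1$ be the same quantity with $f=1$. Then
\begin{equation}
\varrho(\tau,L)^j\left[\frac{W(\tau)}{W(\tau+L)}\right]^\lambda=(1+B_f)^j(1+B_1)^{-j-\lambda}.
\label{step}
\end{equation}
As $\tau\to\infty$ at fixed $L$, we have $B_f/h\to\int_0^Lf$ and $B_1/h\to L$. Moreover, $B_f+B_1\le Ch\,e^{(\xi_0+\varepsilon)L}$ and $1+B_1\le e^{\varepsilon L}$. The expression (\ref{step}) therefore differs from $1$ by at most $Ch\,e^{\xi_1L}$. By dominated convergence, its average over $L$ is
\begin{equation}
1+h(\tau)\,\langle L\rangle\left[\,j\,g_K(\xi)-\lambda+o(1)\right],
\end{equation}
which is at most $1$ for $\tau\ge\tau_0$, with $\tau_0\ge1$ large enough.

Let $i(\tau)$ be the first index with $T_i\ge\tau$. We have just shown that
\[
Q_i=Y_i^{\,j}\,W(T_i)^{-\lambda}
\]
is a positive supermartingale from the index $i_0=i(\tau_0)$ on.

We next check that its initial mean is finite. For $i\ge1$, $Y_i$ is an average over past instants $t'$ of quantities that lie in $[0,e^{|\xi|t'}]$ and are at least $e^{-|\xi|}$ for $t'\le1$. Thus
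\[
e^{-|\xi|}\,\frac{W(\min(T_i,1))}{W(T_i)}\le Y_i\le e^{|\xi|T_i}.
\]
It follows that $Y_i^{\pm1}\le C$ for $i<i_0$. Using Eq.~(\ref{product}) for the last step, we also get $Q_{i_0}\le C\exp(\xi_1L_{i_0})$. Wald's identity bounds the mean of this quantity by $C\langle i_0\rangle\langle e^{\xi_1L}\rangle<\infty$. By optional stopping, $\langle Q_{i(\tau)}\rangle\le C$ for all $\tau\ge\tau_0$.

To pass to a fixed time, choose $\delta>0$ with ${\rm Prob}(\delta\le L\le1/\delta)>0$. If $T_i\in[\tau,\tau+\delta)$ and $\delta\le L_{i+1}\le1/\delta$, then $i(\tau+\delta)=i+1$. These events are therefore disjoint for different $i$. On each of them $Q_{i+1}\ge Q_i/2$, provided $\tau_0$ is large enough. Since $L_{i+1}$ is independent of $(Q_i,T_i)$, we obtain
\begin{equation}
\sum_i\left\langle Q_i;\,T_i\in[\tau,\tau+\delta)\right\rangle\le C\,\langle Q_{i(\tau+\delta)}\rangle\le C\qquad{\rm for}\quad\tau\ge\tau_0 .
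\label{window}
\end{equation}
We now decompose according to the last reset and use ${\rm Prob}(L>u)\le Ce^{-\xi_1u}$. This gives
\begin{equation}
\left\langle Y_N^{\,j}\,e^{\xi_0A}\right\rangle\le C\sum_i\left\langle Y_i^{\,j}\,e^{-(|\lambda|+2)\varepsilon(t-T_i)};\,T_i\le t\right\rangle .
\end{equation}
For $T_i\ge\tau_0$ we have $Y_i^{\,j}\le Q_i\,W(t)^\lambda e^{|\lambda|\varepsilon(t-T_i)}$. By Eq.~(\ref{window}), these terms are bounded by $W(t)^\lambda$ times a convergent geometric series. The terms with $T_i<\tau_0$ add up to $O(e^{-|\lambda|\varepsilon t})$, which is also $O(W(t)^\lambda)$. This proves Eq.~(\ref{key}), and with it Eq.~(\ref{claim}).

\subsection{The rate function}

By assumption (c), for every $\varepsilon>0$,
\[
c\,e^{(\Lambda(\theta)-\varepsilon)s}\le\langle e^{\theta\cdot z(s)}\rangle\le C\,e^{(\Lambda(\theta)+\varepsilon)s}\qquad\text{for all }s\ge0 .
\]
At bounded $s$, the lower bound follows from $\langle e^{\theta\cdot z}\rangle\langle e^{-\theta\cdot z}\rangle\ge1$. Since $z$ is independent of $S(t)$ and $\mathcal H_K$, Eq.~(\ref{claim}) and the continuity of $g_K$ give
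\begin{equation}
\lim_{t\to\infty}\frac{\ln\langle e^{\theta\cdot x(t)};\mathcal H_K\rangle}{\ln W(t)}=g_K(\Lambda(\theta)).
\label{cgf}
\end{equation}
This holds for all $\theta$ if $K<\infty$, and on the set $\mathcal D=\{\theta:\Lambda(\theta)<\xi_c\}$ if $K=\infty$.

For the upper bound, take $K=\infty$. The set $\mathcal D$ is a neighborhood of the origin, so $x(t)/\ln W(t)$ is exponentially tight. The Chernoff upper bound (Theorem 4.5.3 of Ref.~\cite{DZ}) then gives the second inequality in Eq.~(\ref{LDP}), with the supremum in Eq.~(\ref{Psi}) restricted to $\mathcal D$. This restriction does not change $\Psi$. Indeed, $g=\infty$ beyond $\xi_c$. If $\Lambda(\theta)=\xi_c$, convexity shows that $y\theta\in\mathcal D$ and $g(\Lambda(y\theta))\le y\,g(\Lambda(\theta))$ for $0<y<1$, and we let $y\to1$.

For the lower bound we use a truncation, as in the usual proof of Cram\'er's theorem. When $K<\infty$, the function $g_K\circ\Lambda$ is finite and differentiable on all of $\mathbb R^d$. The G\"artner--Ellis theorem~\cite{DZ} therefore applies to the law of $x(t)$ conditioned on $\mathcal H_K$. Multiplying by ${\rm Prob}(\mathcal H_K)=W(t)^{g_K(0)+o(1)}$, we obtain the first inequality in Eq.~(\ref{LDP}) with $\Psi$ replaced by $\Psi_K$, the Legendre transform of $g_K\circ\Lambda$.

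As $K\to\infty$, $g_K$ increases to $g$. Hence $\Psi_K$ decreases to a nonnegative convex function $\Psi_\infty$, whose Legendre transform is $\sup_Kg_K\circ\Lambda=g\circ\Lambda$. By convex duality, $\Psi$ is the lower semicontinuous envelope of $\Psi_\infty$. The two functions thus have the same infimum on every open set. This completes the proof of Eq.~(\ref{LDP}).

For exponential intervals of unit mean, $g(\xi)=\xi/(1-\xi)$, and we recover the rate function (\ref{oldLD}). Other intervals can behave differently. If $L$ has a density proportional to $e^{-L}(1+L)^{-3}$, then $\xi_c=1$ and both $g(1)$ and $g'(1^-)$ are finite. For the active particle, the rate function is then exactly linear, $\Psi(w)=\theta_c|w|-g(1)$, for $|w|\ge v_c\,g'(1^-)$. This case is excluded by the steepness assumption of Ref.~\cite{BM}.

\section{Summary and Conclusion}\label{sec:conclusion}

We have obtained the position distribution of a run-and-tumble particle under resetting with memory in real space, and its late-time form with vanishing relative error for all $|x|\le t-1$. The main tool is the compound Poisson structure of the effective and discarded times, expressed by Eqs.~(\ref{double}) and (\ref{n}). The logarithmic large deviation form found earlier describes the innermost of four regimes. Farther out, the density lies well above the steady state of ordinary resetting, until it falls below it across a front of width $t^{2/3}(\ln t)^{1/3}$. We have also shown, under assumptions (a)--(c), that the annealed large deviations are governed by the rate function found by Boci and Mailler in the quenched setting.

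Several questions remain. We have not determined the rate at which the error in Eq.~(\ref{main}) vanishes. For general protocols, our result has exponential accuracy only, and it would be interesting to know whether the anomalous front persists there. Intervals without exponential moments and kernels that grow exponentially also lie outside the present analysis.

\appendix

\section{Local limit theorem for small $\kappa$}\label{app}

Here we prove Eq.~(\ref{LLT}), assuming $\alpha,\beta\to0$ with $\alpha\beta=1/t$. No condition is placed on the ratio $\alpha/\beta$.

Let $\{y_i\}$ be a Poisson process on $(0,\infty)$ with intensity $dy/[(\alpha+y)(\beta+y)]$, whose total mass is $n$. Let $e_i,e_i'$ be independent exponential variables of unit mean, and define
\begin{equation}
X_1=\frac{e_0}{\alpha}+\sum_{i\ge1}\frac{e_i}{\alpha+y_i},\qquad X_2=\sum_{i\ge1}\frac{e_i'}{\beta+y_i}.
\end{equation}
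Comparing Laplace transforms with Eq.~(\ref{double}), we see that the law of $(X_1,X_2)$ is
\begin{equation}
\alpha\,e^{-n}\,e^{-\alpha s-\beta u}\left[\delta(u)+G_{s+u}(s)\right]ds\,du .
\label{law}
\end{equation}
Conditioning on the number of points $y_i$ reproduces the series for $\mathcal C$ term by term. The identification of densities is therefore pointwise, and we may restrict it to the line $s+u=t$.

\vskip 0.2cm
\noindent{\bf Convergence in law.} The two Poisson sums have mean $(\bar s,\bar u)$ and covariance matrix $\Sigma$. Given the points $y_i$, they are independent, with variances
\begin{equation}
V_1=\sum_i(\alpha+y_i)^{-2},\qquad V_2=\sum_i(\beta+y_i)^{-2}.
\end{equation}
Let $m_j=\langle V_j\rangle$. Equation~(\ref{n}) gives $\Sigma_{jj}=2m_j$ and, by the Cauchy--Schwarz inequality, $0\le\Sigma_{12}\le\sqrt{m_1m_2}$. The correlation coefficient thus lies in $[0,1/2]$, and we may assume that it converges.

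Set $k_1=\alpha^2m_1$ and $k_2=\beta^2m_2$. Restricting the integrals for $m_1$ and $m_2$ to $y<\alpha$ and $y<\beta$ respectively, we get $k_j\ge a/8\to\infty$. The third cumulant of the $j$th Poisson sum is at most $6m_j^{3/2}/\sqrt{k_j}$, and $e_0/\alpha$ is negligible on the scale $\sqrt{m_1}$. By Lyapunov's criterion, the vector
\[
\left(\frac{X_1-\bar s}{\sqrt{m_1}},\,\frac{X_2-\bar u}{\sqrt{m_2}}\right)
\]
converges in law to a nondegenerate Gaussian.

\vskip 0.2cm
\noindent{\bf Convergence of the density.} Let $y_{\min}$ be the smallest point ($y_{\min}=\infty$ if there is none), and define the events
\[
\mathcal A=\{V_1\ge m_1/2,\ V_2\ge m_2/2\},\qquad \mathcal B=\{y_{\min}\le1/8\}.
\]
The variables $\alpha^2V_1$ and $\beta^2V_2$ are Poisson sums of terms in $[0,1]$. The Chernoff bound then gives ${\rm Prob}(V_j<m_j/2)\le e^{-k_j/8}$. Also ${\rm Prob}(\mathcal B^c)\le e^{8-n}$. Hence ${\rm Prob}(\mathcal A\cap\mathcal B)\to1$.

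Consider first $\mathcal A\cap\mathcal B$. The conditional characteristic function of $X_1/\sqrt{m_1}$ at $w$ has modulus at most $\prod_i(1+w^2c_i)^{-1/2}$, where $c_i=1/[m_1(\alpha+y_i)^2]$. Here $c_i\le1/k_1\le1/4$ and $\sum_ic_i\ge1/2$. By concavity, $\ln(1+w^2c_i)\ge4c_i\ln(1+w^2/4)$, so the modulus is at most $(1+w^2/4)^{-1}$. The same bound holds for $X_2/\sqrt{m_2}$, and the product of the two bounds is integrable over the plane. By Fourier inversion and dominated convergence, the contribution of $\mathcal A\cap\mathcal B$ to the density of the rescaled vector converges uniformly to the Gaussian density.

Consider next $\mathcal B\setminus\mathcal A$. A sum of independent exponential variables has a log-concave density, and such a density is bounded by the inverse of its standard deviation~\cite{LV}. The contribution of this event to the rescaled density is thus at most $\langle\sqrt{m_1m_2/(V_1V_2)};\mathcal B\setminus\mathcal A\rangle$. By the Cauchy--Schwarz inequality, it suffices to show that $\langle m_j/V_j;\mathcal B\setminus\mathcal A\rangle\to0$.

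For $y\le1/8$ and $\alpha\le1/8$, the intensity is at least $4/(\beta+y)$, so that ${\rm Prob}(y_{\min}>y)\le(1+y/\beta)^{-4}$. The variable $U=(1+y_{\min}/\beta)^2\,\mathbf 1_{\mathcal B}$ therefore has a bounded moment of order $3/2$. On $\mathcal B$ we have $m_2/V_2\le k_2U$. Separating the cases $V_2\ge m_2/2$ and $V_2<m_2/2$, and using H\"older's inequality in the second, we get
\begin{equation}
\left\langle m_2/V_2;\,\mathcal B\setminus\mathcal A\right\rangle\le2\,{\rm Prob}(\mathcal A^c)+Ck_2\,e^{-k_2/24}\to0 .
\end{equation}
The case $j=1$ follows by exchanging $\alpha$ and $\beta$.

The density of $(X_1,X_2)$ restricted to $\mathcal B$ is therefore the Gaussian density with mean $(\bar s,\bar u)$ and covariance $\Sigma$, up to a uniform error $o(1/\sqrt{\det\Sigma})$. By Eq.~(\ref{moments}), on the line $s+u=t$ it equals
\begin{equation}
\sqrt{\frac{a}{2\pi t^2}}\left[\mathcal N_\sigma(s)+o(1/\sigma)\right].
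\label{line}
\end{equation}
The same argument applies to the scalar $X_1+X_2$, using the bounds for the component with the larger $m_j$. Its density at $t$, which is the integral of the joint density along the line, is thus $[1+o(1)]\sqrt{a/(2\pi t^2)}$.

\vskip 0.2cm
\noindent{\bf The remainder.} On $\mathcal B^c$ all points exceed $1/8$. The corresponding part of $\Pi_t$ is obtained by replacing $\nu$ by $e^{-(s+u)/8}\nu$, and hence $\mathcal C$ by $e^{-(s+u)/8}\mathcal C$, in Eq.~(\ref{Pi}). It includes the delta peak, and its total mass is at most $e^{n(1/8,1/8)}=e^8$ for every $t$. The factor $e^{-\alpha s-\beta u}$ can only reduce this mass. Integrating Eq.~(\ref{law}) along the line then gives
\begin{equation}
e^{-\beta t}Z_t(\kappa)=\frac{e^n}{\alpha}\sqrt{\frac{a}{2\pi t^2}}\,\left[1+o(1)\right]+O(1).
\end{equation}
Since $1/(\alpha t)=\beta\ge1/t$ and $n\gg\ln t$, this is the first relation in Eq.~(\ref{LLT}), and the remainder has relative weight $O(te^{-n})$. Let $P_1$ be the part of $\mathcal P$ that comes from $\mathcal B$. The second relation in Eq.~(\ref{LLT}) follows from Eq.~(\ref{line}), and the third from Scheff\'e's lemma.

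\end{document}
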